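\documentclass[a4paper, 12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, enumerate, geometry, hyperref}

\title{Hyperbolic discrete quantum groups are weakly amenable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Ir}{Irr}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
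\newcommand{\h}{\widehat}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{abstract}
We call a finitely generated discrete quantum group hyperbolic if its word length satisfies a weak noncommutative form of Gromov's four point condition, and we prove that all such quantum groups, unimodular or not, are weakly amenable. More precisely, the completely bounded norm of the projection on words of length $n$ grows at most linearly, and radial multipliers obey a trace class criterion. The class contains the hyperbolic groups, as well as $\F O_{N}^{+}$ and $\F U_{N}^{+}$ for $N\ge 3$. It is stable under free products and contains amalgams over infinite subgroups, which yields new weakly amenable quantum groups.
\end{abstract}

\maketitle

\section{Introduction}

The duals $\F O^{+}(F)$ and $\F U^{+}(F)$ of the free orthogonal and free unitary quantum groups of A. Van Daele and S. Wang \cite{VW, Wa} share many analytic properties with free groups. Building on M. Brannan's proof of the Haagerup property \cite{Br}, A. Freslon showed in \cite{Fr13} that $\F O_{N}^{+}$ and $\F U_{N}^{+}$ are weakly amenable with Cowling-Haagerup constant $1$. His main estimate is a quadratic bound for the completely bounded norm of the projection on words of fixed length. K. De Commer, A. Freslon and M. Yamashita \cite{DFY} then treated arbitrary matrices $F$ and all quantum automorphism groups of finite-dimensional C*-algebras. Both proofs rest on exact formulas in the representation theory of $SU_{q}(2)$. Further examples come from permanence under free products \cite{RX, Fr12, Fr15}, where the constants have to be equal to $1$ and the amalgamated subgroup has to be finite.

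For classical groups, there is a geometric reason for weak amenability which requires no formula. N. Ozawa proved in \cite{Oz} that it holds for every Gromov hyperbolic group, although the constant may then be arbitrarily large \cite{CH}. T. Mei and M. de la Salle \cite{MS} deduced from his construction that a radial multiplier on such a group is completely bounded as soon as a certain Hankel matrix is of trace class.

Our purpose is to prove the quantum version of Ozawa's theorem. Gromov's condition compares the two diagonals of a quadrilateral with its sides. For a quantum group, the lengths of the diagonals are operators which do not commute, and the exact form of the condition already fails for $\F O_{N}^{+}$. We therefore only ask that two spectral subspaces which together would violate it by more than some $\delta$ make an angle bounded away from zero (Definition \ref{de:hyperbolic}). Under this single assumption, we show in Theorem \ref{thm:main} that the radial multiplier associated to $\varphi : \N\to\C$ satisfies
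\begin{equation*}
\|m_{\varphi}\|_{cb}\le C\left\|\big(\varphi(k+l)-\varphi(k+l+1)\big)_{k, l\ge 0}\right\|_{1} + \lim_{n}|\varphi(n)|,
\end{equation*}
where $\|\cdot\|_{1}$ is the trace norm. The quantum group is then weakly amenable, and the quadratic bound of \cite{Fr13} is replaced by a linear one, which is the optimal order. The proof does not use the Haagerup property. Ozawa's argument relies on an inclusion-exclusion formula over finite sets of vertices, which we do not have here. We replace it by approximations of low rank, in the spirit of the approximate ground state projections used for spin chains in \cite{AKLV}.

The paper is divided as follows. Section \ref{sec:prelim} fixes notations, and Section \ref{sec:kernels} relates multipliers to kernels and their ranks. In Section \ref{sec:hyperbolic} we define hyperbolicity and show that the angle condition improves itself to a Gaussian estimate. Section \ref{sec:blocks}, which is the technical core, approximates the level sets of the Gromov product by kernels of low rank. The main theorem is proved in Section \ref{sec:main}. In Section \ref{sec:examples} we apply it to free quantum groups, free products and amalgams.

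\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

We refer to \cite{NT} for compact quantum groups and their representation categories. Let $\G$ be a compact quantum group with discrete dual $\h{\G}$. Representations are unitary and finite-dimensional, and the letters $a, b, c, e, f, g, s$ stand for elements of the set $\Ir(\G)$ of irreducible ones. We abbreviate $A\otimes B$ to $AB$ and set $N_{ab}^{e} = \dim\Mor(e, ab)$.

Let $\Tr$ be the categorical trace on $\End(A)$, so that $D_{A} = \Tr(1_{A})$ is the quantum dimension, and let $\tr = \Tr/D_{A}$. The Frobenius reciprocity maps given by standard solutions of the conjugate equations are unitary for the norm $\|T\|_{HS} = \Tr(T^{*}T)^{1/2}$. If $\xi, \xi'\in\Mor(a, A)$, then $\xi^{*}\xi'$ is a scalar. Orthonormal bases of $\Mor(a, A)$ refer to this inner product, whose norm is the operator norm. Square brackets denote spectral projections, as in $[T\ge n]$.

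\subsection{Length functions}

A \emph{length function} is a map $|\cdot| : \Ir(\G)\to[0, \infty)$ vanishing at the trivial representation, such that $|\overline{a}| = |a|$ and $|e|\le|a|+|b|$ for $e\subset ab$. We denote by $\ell(A)$ the central element of $\End(A)$ equal to $|e|$ on the isotypic component of $e$. It also acts on any tensor product having $A$ as a factor, and by composition on the morphisms into that product. Two such operators commute if the corresponding blocks of factors are nested or disjoint.

We say that $\h{\G}$ is \emph{generated} by a self-conjugate representation $X$ containing the trivial one if every irreducible representation is contained in a power of $X$. The \emph{word length} is then $|a| = \min\{n : a\subset X^{\otimes n}\}$. Except in Definition \ref{de:hyperbolic} and Section \ref{sec:examples}, we only use this length, and we set $D = D_{X}$. Note that $\sum_{|s|\le R}D_{s}\le D^{R}$, and that if $|e| = k+l$ with $k, l\in\N$, then $e\subset ab$ for some $a, b$ with $|a| = k$ and $|b| = l$.

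\subsection{A basis of intertwiners}\label{subsec:basis}

For $\xi\in\Mor(a, a'Y)$ and $\eta\in\Mor(b', Yb)$, set
\begin{equation*}
\xi\star\eta = (1_{a'}\otimes\eta^{*})(\xi\otimes 1_{b})\in\Mor(ab, a'b').
\end{equation*}
Frobenius reciprocity identifies $\Mor(ab, a'b')$ with $\Mor(a, a'b'\overline{b})$ and sends $\xi\star\eta$ to $(1\otimes\tilde{\eta})\xi$, where $\tilde{\eta}\in\Mor(Y, b'\overline{b})$ corresponds to $\eta^{*}$. Hence, when $Y = s$ runs through $\Ir(\G)$ and $\xi, \eta$ through fixed orthonormal bases, we get an orthogonal basis of $\Mor(ab, a'b')$, with
\begin{equation}\label{eq:basis}
\|\xi\star\eta\|_{HS}^{2} = D_{a}D_{b'}/D_{s}.
\end{equation}
We call these the \emph{basic morphisms} of type $s$. Let $\Pi_{R}$ be the orthogonal projection onto the span of those with $|s|\le R$. It corresponds to $[\ell(b'\overline{b})\le R]$.

If $a\subset a's$, then $D_{a}/D_{s}\le D_{a'}\le D_{a}D_{s}$. Thus $a\overline{s}$ has at most $D_{s}^{2}$ irreducible summands, and so does $sb$. It follows that for fixed $a, b$ and arbitrary $a', b'$, there are at most $D^{4R}$ basic morphisms with $|s|\le R$.

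\section{Weak amenability and kernels}\label{sec:kernels}

For $\varphi : \N\to\C$, the \emph{radial multiplier} $m_{\varphi}$ is the linear map on $\Pol(\G)$ which multiplies the coefficients of $a$ by $\varphi(|a|)$. Its completely bounded norm is taken with respect to $C_{\text{red}}(\G)$. We write $p_{n}$ for the indicator function of $\{n\}$. Recall that the Cowling-Haagerup constant $\Lambda_{cb}(\h{\G})$ is the infimum of $\limsup_{i}\|m_{i}\|_{cb}$ over all nets of finitely supported multipliers, radial or not, converging pointwise to the identity, and that $\h{\G}$ is \emph{weakly amenable} if it is finite. We will estimate multipliers through the following analogue of functions of two variables.

\begin{de}
A \emph{kernel} is a family $T = (T_{a, b})$ with $T_{a, b}\in\End(ab)$. A \emph{factorization} of $T$ through a representation $Y$ consists of morphisms $\xi_{a}\in\Mor(a, aY)$ and $\eta_{b}\in\Mor(b, Yb)$ such that $T_{a, b} = \xi_{a}\star\eta_{b}$. The \emph{rank} $\rk T$ is the least possible value of $D_{Y}$, or $\infty$ if there is no factorization. The \emph{Schur norm} is
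\begin{equation*}
\|T\|_{S} = \sup_{\mathcal{F}}\;\inf\;\max_{a\in\mathcal{F}}\|\xi_{a}\|\max_{b\in\mathcal{F}}\|\eta_{b}\|,
\end{equation*}
where $\mathcal{F}\subset\Ir(\G)$ is finite and the infimum runs over the factorizations of $T$ on $\mathcal{F}\times\mathcal{F}$.
\end{de}

Kernels form a $*$-algebra for the pointwise operations. The families $T_{a, b}$, $\xi_{a}$ and $\eta_{b}$ extend by naturality to reducible representations. We also set $\|T\|_{\infty} = \sup\|T_{a, b}\|$ and $\|T\|_{2} = \sup\tr(T_{a, b}^{*}T_{a, b})^{1/2}$, so that $\|T\|_{2}\le\|T\|_{\infty}\le\|T\|_{S}$. The direct sum of several factorizations factorizes the sum of the kernels, and $\|\oplus_{i}\xi_{a}^{i}\|^{2} = \sum_{i}\|\xi_{a}^{i}\|^{2}$. Hence $\|\cdot\|_{S}$ satisfies the triangle inequality, and it is lower semicontinuous for pointwise convergence.

Let $T^{s}$ be the matrix of the coefficients of $T$ on the basic morphisms of type $s$, with rows indexed by the pairs $(a, \xi)$ and columns by the pairs $(b, \eta)$. Factorizing $T$ through $\oplus_{s}\C^{m_{s}}\otimes s$ amounts to writing $T^{s} = A^{s}B^{s*}$ with matrices having $m_{s}$ columns. Therefore $\rk T = \sum_{s}D_{s}\operatorname{rank}(T^{s})$. In particular, $\Pi_{R}$ and $1-\Pi_{R}$ do not increase the rank, and for a scalar kernel, such as $\Pi_{0}T = \tr(T)$, it is the usual rank of a matrix.

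\begin{lem}\label{lem:rank}
We have $\rk(T+T')\le\rk T+\rk T'$, $\rk(TT')\le\rk T\rk T'$ and $\rk T^{*} = \rk T$. Moreover, $\rk T\le D_{Y}D_{Z}$ if
\begin{equation*}
T_{a, b} = (W_{a}^{*}\otimes 1_{b})(1_{A_{a}}\otimes\beta_{b})(V_{a}\otimes 1_{b})
\end{equation*}
for some representations $A_{a}$ and morphisms $V_{a} : a\to A_{a}Y$, $W_{a} : a\to A_{a}Z$, $\beta_{b} : Yb\to Zb$.
\end{lem}

\begin{proof}
Sums factorize through $Y\oplus Y'$ and products through $YY'$. For the last statement, Frobenius reciprocity turns $W_{a}^{*}$ into a morphism $A_{a}\to a\overline{Z}$ and $\beta_{b}$ into a morphism $\overline{Z}Yb\to b$, which gives a factorization through $\overline{Z}Y$. The case where $Y$ is trivial handles adjoints.
\end{proof}

For scalar kernels, the next inequality is classical. We adapt the determinant argument of \cite{KW}.

\begin{lem}\label{lem:john}
If $\rk T\le r$, then $\|T\|_{S}\le\sqrt{r}\,\|T\|_{2}$.
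\end{lem}

\begin{proof}
Restrict $T$ to $\mathcal{F}\times\mathcal{F}$ and write $T^{s} = A^{s}B^{s*}$ with $m_{s}$ minimal, so that $B^{s}$ is injective. Let $A_{a}^{s}$ and $B_{b}^{s}$ be the blocks of rows indexed by $a$ and $b$, and let $|\cdot|_{2}$ be the Hilbert-Schmidt norm of matrices. Then $\|\xi_{a}\|^{2} = \sum_{s}|A_{a}^{s}|_{2}^{2}$, $\|\eta_{b}\|^{2} = \sum_{s}|B_{b}^{s}|_{2}^{2}$ and, by \eqref{eq:basis},
\begin{equation*}
\tr(T_{a, b}^{*}T_{a, b}) = \sum_{s}D_{s}^{-1}|A_{a}^{s}B_{b}^{s*}|_{2}^{2}.
\end{equation*}
Choose a probability measure $\mu$ on $\mathcal{F}$ maximizing $\prod_{s}(\det M_{s})^{D_{s}}$, where $M_{s} = \sum_{b}\mu_{b}B_{b}^{s*}B_{b}^{s}$. Multiplying $B^{s}$ and $A^{s}$ on the right by $(M_{s}/D_{s})^{-1/2}$ and its inverse respectively, we may assume that $M_{s} = D_{s}1$ at the maximum. Differentiating towards the Dirac mass at $b$ gives $\|\eta_{b}\|^{2}\le\sum_{s}D_{s}m_{s}\le r$. On the other hand, $\|\xi_{a}\|^{2} = \sum_{b}\mu_{b}\tr(T_{a, b}^{*}T_{a, b})\le\|T\|_{2}^{2}$.
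\end{proof}

The link with multipliers is a form of the easy half of M. Daws' criterion \cite{Da}.

\begin{lem}\label{lem:multiplier}
Set $T^{\varphi}_{a, b} = \varphi(\ell(ab))$. Then $\|m_{\varphi}\|_{cb}\le\|T^{\varphi}\|_{S}$.
\end{lem}

\begin{proof}
Take a factorization on $\mathcal{F}\times\mathcal{F}$ and extend $\xi$ and $\eta$ by zero. Let $\mathrm{ev}_{c}$ be the standard morphism from $c\overline{c}$ to the trivial representation, and define $\zeta_{c}\in\Mor(c, cY)$ by $\mathrm{ev}_{c}(\zeta_{c}^{*}\otimes 1) = \mathrm{ev}_{c}(1\otimes\eta_{\overline{c}}^{*})$. Since Frobenius reciprocity is unitary, $\|\zeta_{c}\| = \|\eta_{\overline{c}}\|$. If $a, \overline{c}\in\mathcal{F}$ and $v\in\Mor(ea, c)$, then $\mathrm{ev}_{c}(v\otimes 1)$ is supported on the $\overline{e}$-isotypic component of $a\overline{c}$, so
\begin{equation*}
\varphi(|e|)\,\mathrm{ev}_{c}(v\otimes 1) = \mathrm{ev}_{c}(v\otimes 1)(1_{e}\otimes T^{\varphi}_{a, \overline{c}}) = \mathrm{ev}_{c}\big(\zeta_{c}^{*}(v\otimes 1_{Y})(1_{e}\otimes\xi_{a})\otimes 1\big).
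\end{equation*}
Given $e$ and $a$, we thus have for $\mathcal{F}$ large enough
\begin{equation}\label{eq:gilbert}
\zeta_{ea}^{*}(1_{e}\otimes\xi_{a}) = \varphi(|e|)1_{ea}.
\end{equation}
Let $\xi$ and $\zeta$ act on the second index of the coefficients $u^{a}_{i, j}$. By the orthogonality relations, this defines operators $L^{2}(\G)\to L^{2}(\G)\otimes H_{Y}$ of norms $\max\|\xi_{a}\|$ and $\max\|\eta_{b}\|$. Equation \eqref{eq:gilbert} says that $\zeta^{*}(x\otimes 1)\xi y = m_{\varphi}(x)y$ for any given $x, y\in\Pol(\G)$, if $\mathcal{F}$ is large enough. The same holds for a matrix $x$ and a column $y$ over $\Pol(\G)$, and the result follows.
\end{proof}

\section{Hyperbolic discrete quantum groups}\label{sec:hyperbolic}

An element of $\Mor(e, abc)$ plays the role of a quadrilateral with sides $a, b, c, e$, whose diagonals have lengths $\ell(ab)$ and $\ell(bc)$.

\begin{de}\label{de:hyperbolic}
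A length function satisfies the \emph{four point condition} with constants $\delta\ge 0$ and $\theta<1$ if, for all $a, b, c, e\in\Ir(\G)$ and all real numbers $m, n$ such that
\begin{equation*}
m+n>\max(|a|+|c|, |b|+|e|)+\delta,
\end{equation*}
the operator $[\ell(ab)\ge m][\ell(bc)\ge n]$ has norm at most $\theta$ on $\Mor(e, abc)$. We say that $\h{\G}$ is \emph{hyperbolic} if this holds for the word length of some generating representation and some $\delta$ and $\theta$.
\end{de}

For a discrete group, the condition reads $|ab|+|bc|\le\max(|a|+|c|, |b|+|abc|)+\delta$, which is Gromov's definition. It is clearly invariant under monoidal equivalence. Until Section \ref{sec:examples}, we assume that $\h{\G}$ is hyperbolic, with $\delta\in\N$ and $0<\theta<1$.

We first show that large violations of Gromov's inequality have Gaussian amplitude, because a violation of size $N$ contains $N^{2}$ small ones. This is what will allow us to beat the exponential growth of $\h{\G}$.

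\begin{prop}\label{prop:gauss}
Let $j, N\in\N$, $S = j+\delta+1$ and $h_{0} = \max(|b|-|c|, |e|-|a|)$. Then, on $\Mor(e, acb)$,
\begin{equation*}
\big\|[\ell(cb)\ge h_{0}+2NS]\,[\ell(ac)\ge|a|+|c|-j]\big\|\le\theta^{N^{2}}.
\end{equation*}
\end{prop}

\begin{proof}
Set $\tau = |c|$ and $m = |a|+|c|$. Embed $c$ into $X_{\tau}\cdots X_{1}$ and $a$ into $X_{m}\cdots X_{\tau+1}$, where the $X_{k}$ are copies of $X$. Let $\psi$ be a unit vector in the range of the second projection. The operators $h(k) = \ell(X_{k}\cdots X_{1}b)$ commute, so $\psi$ turns them into integer-valued random variables with $h(0) = |b|$, $h(m) = |e|$ and $|h(k+1)-h(k)|\le 1$. Thus $u(k) = h(k)+k$ is nondecreasing and $w(k) = h(k)-k$ is nonincreasing, both with steps at most $2$. We have to bound the probability of $\Omega = \{h(\tau)\ge h_{0}+2NS\}$ by $\theta^{2N^{2}}$.

Let $k<l<n$. By the triangle inequality, $\psi$ is fixed by $[\ell(X_{n}\cdots X_{k+1})\ge n-k-j]$. This projection commutes with $h(i)$ for $i\le k$ and for $i\ge n$, so it also fixes each component of $\psi$ obtained by prescribing these variables. Apply the four point condition to such a component, with the irreducible summands of $X_{n}\cdots X_{l+1}$, $X_{l}\cdots X_{k+1}$ and $X_{k}\cdots X_{1}b$. This gives
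\begin{equation}\label{eq:conditional}
\mathbb{P}\big(h(l)\ge y \bigm| h_{|[0, k]\cup[n, m]}\big)\le\theta^{2}\quad\text{if}\quad\min\big(y+l-u(k),\, y-l-w(n)\big)>j+\delta.
\end{equation}

Set $\alpha_{p} = h_{0}+\tau+2pS$, $\beta_{r} = h_{0}-\tau+2rS$ and $l_{p, r} = \tau+(p-r)S$. We have $u(0)\le\alpha_{0}$ and $w(m)\le\beta_{0}$. We may assume $\mathbb{P}(\Omega)>0$, which forces $NS\le\tau\le m-NS$. For $1\le p, r\le N$, the event
\begin{equation*}
\Omega_{p, r} = \{h(l_{p, r})\ge h_{0}+(p+r)S\} = \{u(l_{p, r})\ge\alpha_{p}\} = \{w(l_{p, r})\ge\beta_{r}\}
\end{equation*}
contains $\Omega$, since $h$ is $1$-Lipschitz. Order the pairs lexicographically, fix $(p, r)$ and let $\Omega'$ be the intersection of the events preceding $\Omega_{p, r}$. It suffices to prove that $\mathbb{P}(\Omega_{p, r}\cap\Omega')\le\theta^{2}\mathbb{P}(\Omega')$.

Let $k$ be the first time at which $u\ge\alpha_{p-1}$ and let $n$ be the last time at which $w\ge\beta_{r-1}$. On $\Omega_{p, r}$, these times exist and $k<l_{p, r}<n$. Partition the set where this happens according to the values of $k$, $n$ and $h_{|[0, k]\cup[n, m]}$. Each piece is one of the conditioning events of \eqref{eq:conditional}. As $u(k)\le\alpha_{p-1}+1$, $w(n)\le\beta_{r-1}+1$ and $2S-1>j+\delta$, the conditional probability of $\Omega_{p, r}$ on each piece is at most $\theta^{2}$.

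It remains to see that each piece is contained in $\Omega'$ or disjoint from it. A preceding pair $(p', r')$ has $p'<p$ or $r'<r$. In the first case, $\Omega_{p', r'}$ holds automatically if $l_{p', r'}\ge k$ and is determined by $h_{|[0, k]}$ otherwise. The second case is symmetric.
\end{proof}

From now on we write
\begin{equation*}
\gamma(i) = \theta^{\lfloor i/(2\delta+2)\rfloor^{2}}
\end{equation*}
and we fix $\kappa>0$ such that $\gamma(i)\le e^{-\kappa i^{2}}$ for $i\ge 2\delta+2$. The next two lemmas express that bigons are thin, first in width and then in volume.

\begin{lem}\label{lem:bigon}
Let $T\in\Mor(ab, a'b')$ satisfy $T = [\ell(a'b')\ge n]T$.
\begin{enumerate}[(a)]
\item If $R\ge\max(|a'|+|b|, |a|+|b'|)-n+\delta$, then $\|\Pi_{R}T\|_{HS}^{2}\ge(1-\theta^{2})\|T\|_{HS}^{2}$.
\item If $a' = a$, $b' = b$, $n = |a|+|b|-j$ and $R\ge 2N(j+\delta+1)$, then $\|(1-\Pi_{R})T\|_{HS}\le\theta^{N^{2}}\|T\|_{HS}$.
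\end{enumerate}
\end{lem}

\begin{proof}
These are Definition \ref{de:hyperbolic} and Proposition \ref{prop:gauss} in the space $\Mor(a, a'b'\overline{b})$.
\end{proof}

\begin{lem}\label{lem:volume}
There is a constant $C_{1}\ge 1$ such that if $i, k, l\in\N$ and $k+l\le|e|+i$, then
\begin{equation*}
\sum_{|a|\le k,\,|b|\le l}N_{ab}^{e}\frac{D_{a}D_{b}}{D_{e}}\le C_{1}^{i+1}.
\end{equation*}
\end{lem}

\begin{proof}
Set $R = i+\delta$ and let $v : e\to ab$ be an isometry with $|a|\le k$ and $|b|\le l$. By Lemma \ref{lem:bigon}(a), the map $w\mapsto\Pi_{R}(wv^{*})$ is injective on $\Mor(e, a'b')$ whenever $|a'|\le k$ and $|b'|\le l$. By Subsection \ref{subsec:basis}, the multiplicities in the sum therefore add up to at most $D^{4R}$.

The same lemma gives $v^{*}\Pi_{R}(vv^{*})v\ge 1-\theta^{2}$. Since $\dim\Mor(a, as)\le D_{s}$, the kernel whose only nonzero entry is $\Pi_{R}(vv^{*})$ has rank at most $D^{2R}$. Lemma \ref{lem:john} yields $1-\theta^{2}\le D^{R}(D_{e}/D_{a}D_{b})^{1/2}$. The sum is thus at most $D^{6R}(1-\theta^{2})^{-2}$.
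\end{proof}

\section{Block decomposition and approximations of low rank}\label{sec:blocks}

For $t\in\Z$, consider the kernel
\begin{equation*}
E^{t}_{a, b} = [\ell(ab)\le|a|+|b|-t].
\end{equation*}
It is a central projection, to be thought of as the set of pairs with Gromov product at least $t/2$. We have $E^{t} = 1$ for $t\le 0$, and $E^{t}_{a, b} = 0$ unless $|a|, |b|\ge t/2$. Our goal is to bound $\|E^{t}\|_{S}$ independently of $t$.

We decompose $E^{t}$ by moving the base point along a geodesic. Fix $\tau\in\N$. For each $a$ with $|a|\ge\tau$, choose an isometry $V_{a} : a\to a'c$, where $c = c(a)$ has length $\tau$ and $|a'| = |a|-\tau$. For a kernel $A$ and $i\in\N$, define the \emph{block}
\begin{equation*}
\Phi^{\tau}_{i}(A)_{a, b} = (V_{a}^{*}\otimes 1)\,A_{a', cb}\,[\ell(cb) = |b|-\tau+i]\,(V_{a}\otimes 1),
\end{equation*}
and set it equal to $0$ if $|a|<\tau$. The two middle factors commute by naturality, and the block vanishes for $i>2\tau$. Let $Q_{i}^{\tau} = \Phi_{i}^{\tau}(1)$ and $Q^{\tau}_{<i} = \sum_{k<i}Q_{k}^{\tau}$. The kernels $Q_{i}^{\tau}$ are positive and add up to $1$ where $|a|\ge\tau$. Moreover, $\|\sum_{i}\Phi_{i}^{\tau}(A_{i})\|_{\infty}\le\max_{i}\|A_{i}\|_{\infty}$.

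\begin{lem}\label{lem:blocks}
Let $A$ be a kernel of finite rank.
\begin{enumerate}[(a)]
\item For every $t$, $E^{t}Q_{i}^{\tau} = \Phi_{i}^{\tau}(E^{i+t-2\tau})$.
\item If $t\ge 2\tau$, then $\|E^{t}Q_{i}^{\tau}\|_{\infty}\le\|E^{t}(1-Q_{<i}^{\tau})\|_{\infty}\le\gamma(i)$.
\item We have $\rk\Phi_{i}^{\tau}(A)\le D^{2\tau}\rk A$ and $\rk Q^{\tau}_{<i}\le D^{2\tau}$.
\item We have $\|\Phi_{i}^{\tau}(A)\|_{S}\le C_{1}^{i+2}\sqrt{\rk A}\,\|\Phi_{i}^{\tau}(A)\|_{\infty}$.
\end{enumerate}
\end{lem}

\begin{proof}
Point (a) holds because $|a'|+\ell(cb) = |a|+|b|-2\tau+i$ on the block. Point (b) is Proposition \ref{prop:gauss} in $\Mor(e, a'cb)$ with $j = 0$, since $|e|\le|a|+|b|-2\tau$ gives $h_{0} = |b|-\tau$.

Set $T = \Phi_{i}^{\tau}(A)$, and let $T^{c}$ be equal to $T$ where $c(a) = c$ and to $0$ elsewhere. If $A$ factorizes through $Y$, then $T^{c}$ has the form considered in Lemma \ref{lem:rank}, with the morphisms
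\begin{equation*}
(\xi_{a'}\otimes 1)V_{a} : a\to a'Yc,\qquad V_{a} : a\to a'c,\qquad [\ell(cb) = |b|-\tau+i]\,\eta_{cb}^{*} : Ycb\to cb.
\end{equation*}
Hence $\rk T^{c}\le D_{c}^{2}\rk A$. Summing over $c$ gives the first bound in (c), and the second one is proved in the same way.

For (d), let $B = B(c, b)$ be the part of $cb$ of length $|b|-\tau+i$. By Frobenius reciprocity and Lemma \ref{lem:volume},
\begin{equation*}
\sum_{|c| = \tau}\frac{D_{c}D_{B(c, b)}}{D_{b}} = \sum_{|c| = \tau,\,|f| = |b|-\tau+i}N^{b}_{\overline{c}f}\frac{D_{c}D_{f}}{D_{b}}\le C_{1}^{i+1}.
\end{equation*}
The nonzero terms are at least $1$, so for each $b$ there are at most $C_{1}^{i+1}$ values of $c$ with $B(c, b)\neq 0$. The morphism $T^{c}_{a, b}$ passes through $a'B$, so its support has trace at most $D_{a'}D_{B}$. Consequently,
\begin{equation*}
D_{c}^{2}\tr(T^{c*}_{a, b}T^{c}_{a, b})\le\frac{D_{a'}D_{c}}{D_{a}}\,\frac{D_{c}D_{B}}{D_{b}}\,\|T\|_{\infty}^{2}\le C_{1}^{i+2}\|T\|_{\infty}^{2},
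\end{equation*}
and Lemma \ref{lem:john} gives $\|T^{c}\|_{S}^{2}\le C_{1}^{i+2}\rk(A)\|T\|_{\infty}^{2}$. Factorize each $T^{c}$ with $\|\xi_{a}^{c}\|\le 1$, with $\xi_{a}^{c} = 0$ if $c\neq c(a)$ and with $\eta_{b}^{c} = 0$ if $B(c, b) = 0$. Taking the direct sum over $c$ costs a further factor of at most $C_{1}^{(i+1)/2}$.
\end{proof}

The bound in (d) does not depend on $\tau$. To use it, we need good approximations of $E^{t}$ by kernels of finite rank. We obtain them in three steps, the first of which gives no useful control on the rank.

\begin{lem}\label{lem:gap}
Let $t\ge 1$, $P = 1-E^{t}$ and $\eps>0$. There is a kernel $G$ of finite rank such that $P\le G\le P+\eps E^{t}$.
\end{lem}

\begin{proof}
It is enough to find $H$ of finite rank with $\lambda E^{t}\le H\le\mu E^{t}$ for some $\lambda, \mu>0$, since $G = (1-H/\mu)^{n}$ then works for large $n$. Choose $L\ge t$ with $\gamma(L)\le 1/2$. By Lemma \ref{lem:blocks}, $Q_{<L}^{L}$ has finite rank and $E^{2L}/2\le Q^{L}_{<L}\le E^{t}$. Set $R = 2L+\delta$ and
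\begin{equation*}
H'_{a, b} = \sum_{x}x^{*}x,
\end{equation*}
where $x$ runs through the basic morphisms $ab\to a'b'$ with $|s|\le R$ and $|a'|+|b'|\le|a|+|b|-t$. Then $0\le H'\le D^{4R}E^{t}$. For fixed $s$ and $k = |a'|-|a|\in[-R, R]$, the corresponding part of the sum is
\begin{equation*}
\sum_{a', \xi}(\xi^{*}\otimes 1)\big(1_{a'}\otimes[\ell(sb)\le|b|-t-k]\big)(\xi\otimes 1).
\end{equation*}
Thus $H'$ has finite rank by Lemma \ref{lem:rank}.

Let $v : e\to ab$ be an isometry with $t\le|a|+|b|-|e|<2L$. Choose an isometry $w : e\to a'b'$ with $|a'|+|b'| = |e|$, $|a'|\le|a|$ and $|b'|\le|b|$, and expand $T = \Pi_{R}(wv^{*}) = \sum_{x}\lambda_{x}x$. By Lemma \ref{lem:bigon}(a), $w^{*}Tv\ge 1-\theta^{2}$. In particular $T\neq 0$, so $D_{a'}\le D^{R}D_{a}$. Since $\|T\|_{HS}^{2}\le D_{e}\le D_{a'}D_{b'}$, Equation \eqref{eq:basis} gives $\sum|\lambda_{x}|^{2}\le D^{2R}$. By the Cauchy-Schwarz inequality,
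\begin{equation*}
(1-\theta^{2})^{2}\le\|Tv\|^{2}\le D^{2R}\,v^{*}H'_{a, b}v.
\end{equation*}
Hence $H'$ dominates a positive multiple of $E^{t}-E^{2L}$, and we can take $H = H'+Q^{L}_{<L}$.
\end{proof}

Taking powers of $G$ makes the error decrease exponentially, but the rank may grow at a much larger exponential rate. The remedy is to use $G$ only on a subspace of bounded dimension. There it acts through scalar functions, and these commute.

\begin{prop}\label{prop:local}
For each $t$ there is a constant $B$ such that, for every $0<\eps\le 1$, some kernel $A$ satisfies $\|E^{t}-A\|_{\infty}\le\eps$ and $\rk A\le B\eps^{-1/2}$.
\end{prop}

\begin{proof}
We may assume $t\ge 1$ and approximate $P = 1-E^{t}$ instead. For $L\ge t$, set
\begin{equation*}
\gamma = \gamma(L),\qquad\Delta = (1+D^{2L})^{2},\qquad\rho = 9\Delta\gamma^{2}.
\end{equation*}
Thanks to the Gaussian decay of $\gamma(L)$, we can fix $L$ such that $2\Delta^{2}\le\rho^{-1/2}$. Let $K = 1-Q_{<L}^{L}$. By Lemma \ref{lem:blocks}, $P\le K\le 1$, $\|E^{2L}K\|_{\infty}\le\gamma$ and $(\rk K)^{2}\le\Delta$. Let $G$ be given by Lemma \ref{lem:gap} with error $\gamma^{2}$. Below, $C$ denotes constants which do not depend on $i$ or $n$.

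We let kernels act by left multiplication on the Hilbert spaces $(\End(ab), \tr)$. All the operator norm estimates which follow are uniform in $a$ and $b$. By Lemma \ref{lem:bigon}(b), there is an $R$ such that $\Pi = \Pi_{R}$ satisfies $\|(1-\Pi)(1-E^{2L})\|\le\gamma$. Hence $\|(1-\Pi)K\|\le 2\gamma$. Consider the operator
\begin{equation*}
M = K^{2}-(K-G)\Pi(K-G).
\end{equation*}
Since $KP = GP = P$, we have $MP = PM = P$ and $K^{2}-P = (K-P)^{2}$. Thus $M-P$ is within $2\gamma^{2}$ of $(K-P)(1-\Pi)(K-P)$, whose norm is at most $4\gamma^{2}$ because $K-P = KE^{t}$. As $M^{n}-P = (M-P)^{n}$, the kernels $A_{n} = M^{n}(1)$ satisfy
\begin{equation}\label{eq:convergence}
\|A_{n}-P\|_{2}\le(6\gamma^{2})^{n}.
\end{equation}

To estimate their ranks, write $M = J+Z$ with
\begin{equation*}
J = K(1-\Pi)K\quad\text{and}\quad Z = K\Pi G+G\Pi K-G\Pi G.
\end{equation*}
The operator $J$ multiplies ranks by at most $\Delta$. The range of $\Pi$ has an orthonormal basis made of the elements $D_{s}^{1/2}\xi\star\eta$ with $|s|\le R$. Numbering the vectors $\xi$ and $\eta$, and padding the lists with zeros, these are the entries of finitely many kernels of finite rank. Therefore
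\begin{equation*}
Z(T) = \sum_{\nu = 1}^{m}\tr(F_{\nu}T)\,G_{\nu}
\end{equation*}
for some kernels $F_{\nu}$ and $G_{\nu}$ of finite rank. Set $G_{0} = 1$. The scalar kernels $\omega^{i}_{\nu, \nu'} = \tr(F_{\nu}J^{i}(G_{\nu'}))$ have rank at most $C\Delta^{i}$. For fixed $i$, their columns, which are functions of $a$, thus span a space $U_{i}$ of dimension at most $C\Delta^{i}$.

Expanding $(J+Z)^{n}(1)$, we see that $A_{n}$ is a sum of terms
\begin{equation*}
\omega^{i_{1}}_{\nu_{1}, \nu_{2}}\cdots\omega^{i_{k}}_{\nu_{k}, 0}\,J^{i_{0}}(G_{\nu_{1}})\quad\text{with}\quad i_{0}+\sum_{l = 1}^{k}(i_{l}+1) = n,
\end{equation*}
the term with $k = 0$ being $J^{n}(G_{0})$. Let $W_{n}$ be the span of the pointwise products $u_{1}\cdots u_{k}$ with $k\ge 0$, $u_{l}\in U_{i_{l}}$ and $\sum(i_{l}+1)\le n$. Then $A_{n} = \sum_{i\le n}\sum_{\nu}\sigma_{i, \nu}J^{i}(G_{\nu})$, where the $\sigma_{i, \nu}$ are scalar kernels with columns in $W_{n}$. Counting commutative monomials, we get for $z = 1/(2\Delta)$
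\begin{equation*}
z^{n}\dim W_{n}\le\prod_{i\ge 0}(1-z^{i+1})^{-\dim U_{i}}<\infty.
\end{equation*}
Hence $\rk\sigma_{i, \nu}\le C(2\Delta)^{n}$ and $\rk A_{n}\le C(2\Delta^{2})^{n}\le C\rho^{-n/2}$.

Finally, Lemma \ref{lem:john} and \eqref{eq:convergence} give $\|A_{n+1}-A_{n}\|_{\infty}\le C(6\sqrt{2}\,\Delta\gamma^{2})^{n}\le C\rho^{n}$, so that $\|A_{n}-P\|_{\infty}\le C\rho^{n}$. We conclude by taking the least $n\ge 1$ for which this bound is at most $\eps$.
\end{proof}

The last step controls the dependence on $t$, by a recursion which halves it.

\begin{prop}\label{prop:uniform}
There is a constant $C_{2}\ge 1$ such that for all $t\in\N$ and $0<\eps\le 1$, some kernel $A$ satisfies $\|E^{t}-A\|_{\infty}\le\eps$ and $\rk A\le C_{2}^{t+1}/\eps$.
\end{prop}

\begin{proof}
Let $H(u, B, \sigma)$ be the following statement: for all $t\le u$ and $0<\eps\le 1$, there is a kernel of rank at most $B\eps^{-\sigma}$ within $\eps$ of $E^{t}$ for $\|\cdot\|_{\infty}$. We claim that for some $\lambda$ depending only on $D$ and $\kappa$,
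\begin{equation}\label{eq:recursion}
H(u, B, \sigma)\Longrightarrow H(2u, Be^{\lambda u}, \sigma+\lambda/u)
\end{equation}
whenever $u\ge 2\delta+2$ and $\sigma\le 1$.

Let $0\le t\le 2u$, $\tau = \lfloor t/2\rfloor$, $Q = Q^{\tau}_{<u}$ and $n = \lceil\log(2/\eps)/(\kappa u^{2})\rceil$. We have
\begin{equation*}
E^{t} = E^{t}Q\sum_{k<n}(1-Q)^{k}+E^{t}(1-Q)^{n}.
\end{equation*}
Since $E^{t}$ is central, the last term has norm at most $\gamma(u)^{n}\le\eps/2$ by Lemma \ref{lem:blocks}(b). Moreover, $E^{t}Q = \sum_{i<u}\Phi_{i}^{\tau}(E^{i+t-2\tau})$ with $i+t-2\tau\le u$. Replace each $E^{i+t-2\tau}$ by an approximation within $\eps/(2n)$ and drop the last term. The resulting kernel is within $\eps$ of $E^{t}$, and by Lemma \ref{lem:blocks}(c) its rank is at most
\begin{equation*}
uD^{2u}B(2n/\eps)^{\sigma}\cdot n(1+D^{2u})^{n}\le B\eps^{-\sigma}e^{\lambda'un},
\end{equation*}
where $\lambda'$ only depends on $D$. As $un\le u+\log(2/\eps)/(\kappa u)$, this proves \eqref{eq:recursion}.

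Fix an integer $u_{0}\ge\max(4\lambda, 2\delta+2)$. Proposition \ref{prop:local} gives $H(u_{0}, B_{0}, 1/2)$ for some $B_{0}$. When we iterate \eqref{eq:recursion}, the exponents stay below $1/2+2\lambda/u_{0}\le 1$. Hence $H(u, B_{0}e^{\lambda u}, 1)$ holds for all $u = 2^{k}u_{0}$, which implies the result.
\end{proof}

\section{The completely bounded norm of radial multipliers}\label{sec:main}

We can now sum the blocks.

\begin{prop}\label{prop:gromov}
The number $C_{3} = \sup_{t\in\Z}\|E^{t}\|_{S}$ is finite.
\end{prop}

\begin{proof}
Let $t\ge 1$ and $\tau = \lfloor t/2\rfloor$, so that $E^{t} = \sum_{i}E^{t}Q_{i}^{\tau}$. Fix $i$ and set $\eps_{k} = 4^{-k}\gamma(i)$ for $k\ge 0$. Let $A_{k}$ be the approximation of $E^{i+t-2\tau}$ within $\eps_{k}$ given by Proposition \ref{prop:uniform}, and let $A_{-1} = 0$. By Lemma \ref{lem:blocks}(a),
\begin{equation*}
E^{t}Q_{i}^{\tau} = \sum_{k\ge 0}\Phi_{i}^{\tau}(A_{k}-A_{k-1}).
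\end{equation*}
We have $\rk(A_{k}-A_{k-1})\le 2C_{2}^{i+2}/\eps_{k}$ and $\|\Phi_{i}^{\tau}(A_{k}-A_{k-1})\|_{\infty}\le 5\eps_{k}$, where the case $k = 0$ uses Lemma \ref{lem:blocks}(b). Lemma \ref{lem:blocks}(d) then yields
\begin{equation*}
\|E^{t}Q_{i}^{\tau}\|_{S}\le 15\,C_{1}^{i+2}\big(C_{2}^{i+2}\gamma(i)\big)^{1/2}.
\end{equation*}
The right-hand side does not depend on $t$ and is summable in $i$.
\end{proof}

The passage to radial multipliers follows \cite{Oz} and \cite{MS}.

\begin{thm}\label{thm:main}
Let $\h{\G}$ be a hyperbolic discrete quantum group. There is a constant $C$ with the following properties.
\begin{enumerate}[(1)]
\item If $H = (\varphi(k+l)-\varphi(k+l+1))_{k, l\ge 0}$ is of trace class, then $\varphi$ has a limit at infinity and $\|m_{\varphi}\|_{cb}\le C\|H\|_{1}+\lim|\varphi|$.
\item For all $n\in\N$ and $0<r<1$, we have $\|m_{p_{n}}\|_{cb}\le C(2n+1)$ and $\|m_{\varphi_{r}}\|_{cb}\le C$, where $\varphi_{r}(k) = r^{k}$.
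\item $\h{\G}$ is weakly amenable, with $\Lambda_{cb}(\h{\G})\le C$, and the approximating multipliers can be chosen radial, hence central.
\end{enumerate}
If moreover some net of unital completely positive radial multipliers, each satisfying $\sum_{n}n|\varphi(n)|<\infty$, converges pointwise to the identity, then $\Lambda_{cb}(\h{\G}) = 1$.
\end{thm}

\begin{proof}
Set $C = 2C_{3}$ and $\psi(n) = \varphi(n)-\varphi(n+1)$. If $H$ is of trace class, its diagonal and its first superdiagonal are summable. Hence so is $\psi$, and $\varphi$ has a limit, which we may assume to be $0$. Then $\varphi(m) = \sum_{n\ge m}\psi(n)$, so
\begin{equation*}
T^{\varphi}_{a, b} = \sum_{t\le|a|+|b|}\psi(|a|+|b|-t)E^{t}_{a, b} = \sum_{t\in\Z}H_{|a|-\lceil t/2\rceil,\,|b|-\lfloor t/2\rfloor}\,E^{t}_{a, b}.
\end{equation*}
Entries with a negative index are set to $0$, which is harmless since $E_{a, b}^{t}$ then vanishes.

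Consider the right-hand side with $H$ replaced by a rank one matrix $(x_{k}\overline{y_{l}})$, and with finitely many values of $t$. Given factorizations $(\xi^{t}, \eta^{t})$ of the $E^{t}$ on a finite set, with $\|\xi_{a}^{t}\|\le 1$, it is factorized by
\begin{equation*}
\xi_{a} = \bigoplus_{t}x_{|a|-\lceil t/2\rceil}\,\xi_{a}^{t}\quad\text{and}\quad\eta_{b} = \bigoplus_{t}y_{|b|-\lfloor t/2\rfloor}\,\eta_{b}^{t}.
\end{equation*}
Each index occurs at most twice, so the Schur norm is at most $2C_{3}\|x\|\|y\|$. By lower semicontinuity and the singular value decomposition of $H$, we get $\|T^{\varphi}\|_{S}\le C\|H\|_{1}$. Lemma \ref{lem:multiplier} now gives (1).

For the indicator function of $\{0, \dots, n\}$ we have $\|H\|_{1} = n+1$, and for $\varphi_{r}$ we have $\|H\|_{1} = 1/(1+r)$. This proves (2). Consequently, if $\sum n|\varphi(n)|<\infty$, then $m_{\varphi}$ is the limit in completely bounded norm of its finitely supported truncations. Applying this to $\varphi_{r}$ with $r\to 1$ gives (3), and applying it to the completely positive multipliers gives the last assertion.
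\end{proof}

\begin{rem}
In this generality, the conclusions are sharp. For $\F O_{N}^{+}$ one has $\|m_{p_{n}}\|_{cb}\ge(n+1)/3$ by \cite{Fr13}. The condition in (1) is necessary for the free product of three copies of $\Z/3\Z$, as observed in \cite{MS}. Cocompact lattices in $Sp(n, 1)$, $n\ge 2$, are hyperbolic with Cowling-Haagerup constant $2n-1$ by \cite{CH}.
\end{rem}

\begin{rem}
The Hilbert spaces of the representations were only used at the end of Lemma \ref{lem:multiplier}. In any rigid C*-tensor category, \eqref{eq:gilbert} shows that the map $T\mapsto(1\otimes\zeta_{B}^{*})(T\otimes 1_{Y})(1\otimes\xi_{B})$ on $\End(AB)$ multiplies the component of type $s$ by $\varphi(|s|)$. Hence Theorem \ref{thm:main} also holds for hyperbolic rigid C*-tensor categories, with the multipliers of S. Popa and S. Vaes \cite{PV}.
\end{rem}

\section{Free quantum groups and further examples}\label{sec:examples}

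The four point condition passes to discrete quantum subgroups, with the restricted length, and is preserved by rescaling the length. We first check it for free orthogonal quantum groups. Let $F\in GL_{N}(\C)$ satisfy $F\overline{F} = \pm 1$, and write the quantum dimension of the fundamental representation as $q+q^{-1}$ with $0<q\le 1$. Note that $q<1$ as soon as $N\ge 3$.

\begin{prop}\label{prop:orthogonal}
If $q<1$, then $\F O^{+}(F)$ is hyperbolic.
\end{prop}

\begin{proof}
By \cite{BDV}, $O^{+}(F)$ is monoidally equivalent to $SU_{\mp q}(2)$. We identify the irreducible representations with their lengths. The operators $\ell(ab)$ and $\ell(bc)$ have simple spectrum on $\Mor(e, abc)$. Let $U_{f, g}$ be the inner product of their unit eigenvectors with eigenvalues $f$ and $g$. Let $t_{1}, \dots, t_{4}$ be the half-sums of the triples $(a, b, f)$, $(f, c, e)$, $(b, c, g)$, $(a, g, e)$, and let $s_{1}, s_{2}, s_{3}$ be those of $(a, b, c, e)$, $(a, c, f, g)$, $(b, e, f, g)$. With $[n]_{q} = (q^{-n}-q^{n})/(q^{-1}-q)$, the quantum Racah formula \cite{KR} reads
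\begin{equation*}
|U_{f, g}| = \left(\frac{[f+1]_{q}[g+1]_{q}\prod_{i, j}[s_{j}-t_{i}]_{q}!}{\prod_{i}[t_{i}+1]_{q}!}\right)^{1/2}\left|\sum_{z}\frac{(-1)^{z}[z+1]_{q}!}{\prod_{i}[z-t_{i}]_{q}!\prod_{j}[s_{j}-z]_{q}!}\right|,
\end{equation*}
where $\max t_{i}\le z\le\min s_{j}$. The sign of the deformation parameter does not affect these absolute values.

Up to factors bounded above and below in terms of $q$, we have $[n]_{q}!\asymp\lambda^{n}q^{-n^{2}/2}$ with $\lambda = q^{1/2}/(1-q^{2})$. Since $\sum t_{i} = \sum s_{j}$, the total power of $\lambda$ is constant, and the exponent of $q$ in the term of index $z$ is
\begin{multline*}
-\frac{f+g}{2}-\sum_{i, j}\frac{(s_{j}-t_{i})^{2}}{4}+\sum_{i}\frac{(t_{i}+1)^{2}}{4}-\frac{(z+1)^{2}}{2}+\sum_{i}\frac{(z-t_{i})^{2}}{2}+\sum_{j}\frac{x_{j}^{2}}{2} \\
= x_{1}x_{2}+x_{1}x_{3}+x_{2}x_{3}+x_{1}+\frac{1}{2},
\end{multline*}
where $x_{j} = s_{j}-z\ge 0$. If $R = f+g-\max(a+c, b+e)$ is positive, then $x_{2}, x_{3}\ge R/2$. Summing over $x_{1}$ gives $|U_{f, g}|\le C(q)q^{R^{2}/4}$. The square of the Hilbert-Schmidt norm of the operator in Definition \ref{de:hyperbolic} is therefore at most $C(q)^{2}\sum_{k\ge 0}(k+1)q^{(\delta+k)^{2}/2}$, which is less than $1$ for large $\delta$.
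\end{proof}

We turn to free products. By \cite{Wa}, their irreducible representations are the reduced words whose letters are nontrivial irreducible representations of the factors. Given a length function on each factor, we define the length of a word as the sum of the lengths of its letters. For finitely many word lengths, this is again a word length.

\begin{prop}\label{prop:free}
If the length functions of the factors satisfy the four point condition with constants $\delta$ and $\theta$, then so does the length function of the free product.
\end{prop}

\begin{proof}
Let $a, b, c, e, m, n$ be as in Definition \ref{de:hyperbolic}, where $b$ has $l$ letters. For $0\le i\le l$, let $p$ be the word made of the first $i$ letters of $b$. Let $N_{i}\in\End(ab)$ be the projection onto the trivial subrepresentation of $\overline{p}p$ if $a$ ends with $\overline{p}$, and $0$ otherwise. Set $N_{l+1} = 0$ and $P_{i} = (N_{i}-N_{i+1})[\ell(ab)\ge m]$. If $P_{i}\neq 0$, then $m\le|a|+|b|-2|p|$. If moreover $i<l$, write $b = p\beta r$ and $a = a'\alpha\overline{p}$, where $\beta$ is a letter, $\alpha$ is a possibly trivial letter from the same factor, and $a'$ does not end in that factor. The range of $N_{i}-N_{i+1}$ is the sum of the words $a'sr$ with $s\subset\alpha\beta$ nontrivial, and $P_{i}$ only acts on $\alpha\overline{p}p\beta$. Define $P'_{j}\in\End(bc)$ symmetrically, using the last $j$ letters of $b$. We have to bound the norm of $\sum_{i, j}P_{i}P'_{j}$ on $\Mor(e, abc)$.

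Suppose that $P_{i}$ and $P'_{j}$ are nonzero. Then $i+j<l$, for otherwise $m+n\le|a|+|c|$. If $i+j<l-1$, the two projections act on disjoint sets of letters. On the range of their product, $\ell(abc) = \ell(ab)+\ell(bc)-|b|>|e|$, so this product vanishes on $\Mor(e, abc)$.

At most one pair remains, with $i$ and $j$ maximal and $i+j = l-1$. Write $a = a'\alpha\overline{p}$, $b = p\beta r$ and $c = \overline{r}\alpha'c'$ as above. After removing $\overline{p}p$ and $r\overline{r}$, the operator $P_{i}P'_{j}$ becomes
\begin{equation*}
[\ell(\alpha\beta)\ge m_{0}][\ell(\beta\alpha')\ge n_{0}],\qquad m_{0} = m-|a'|-|r|,\quad n_{0} = n-|p|-|c'|,
\end{equation*}
multiplied on both sides by projections of $\End(\alpha\beta\alpha')$. We have $m_{0}+n_{0}>|\alpha|+|\alpha'|+\delta$. On the trivial isotypic component of $\alpha\beta\alpha'$, the operator vanishes, because $\ell(\alpha\beta) = |\alpha'|$ and $\ell(\beta\alpha') = |\alpha|$ there. A nontrivial $s\subset\alpha\beta\alpha'$ only contributes if $e = a'sc'$. In that case $m_{0}+n_{0}>|\beta|+|s|+\delta$, and the norm is at most $\theta$ by assumption.
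\end{proof}

\begin{cor}\label{cor:examples}
The following discrete quantum groups are hyperbolic, and so is any free product of finitely many of them:
\begin{enumerate}[(1)]
\item hyperbolic groups and finite quantum groups,
\item $\F O^{+}(F)$ and $\F U^{+}(F)$ with $q<1$,
\item the duals of the quantum permutation groups $S_{N}^{+}$ for $N\ge 5$, and of all compact quantum groups monoidally equivalent to $SO_{q}(3)$ with $q<1$.
\end{enumerate}
\end{cor}

\begin{proof}
Point (1) is clear, and free products are covered by Proposition \ref{prop:free}. Point (3) follows by restricting to the even representations of $SU_{q}(2)$ and using \cite{DV}. By \cite{Ba}, $\F U^{+}(F)$ is the quantum subgroup of $\Z\ast\F O^{+}(F)$ generated by $zv$, where $z$ generates $\Z$ and $v$ is the fundamental representation. Give $\Z$ the zero length function, which satisfies the four point condition. The length on the free product then restricts to the word length of $\F U^{+}(F)$, so Propositions \ref{prop:orthogonal} and \ref{prop:free} apply.
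\end{proof}

\begin{rem}
For $N\ge 3$, the completely positive multipliers of \cite{Br} on $\F O_{N}^{+}$ are radial and decay exponentially, and so are those of \cite{DFY} on $\F O^{+}(F)$ for $q<1$. The last assertion of Theorem \ref{thm:main} thus gives back $\Lambda_{cb} = 1$ for these quantum groups. As in \cite{Fr13}, the unitary case follows from \cite{Fr12}.
\end{rem}

Corollary \ref{cor:examples} shows for instance that $\Gamma\ast\F O_{N}^{+}$ is weakly amenable for every hyperbolic group $\Gamma$ and $N\ge 3$, whatever the constant of $\Gamma$. We can also amalgamate over infinite subgroups. Recall that $H\subset\Gamma$ is \emph{almost malnormal} if $H\cap xHx^{-1}$ is finite for all $x\notin H$.

\begin{prop}
Let $H$ be a quasiconvex almost malnormal subgroup of a hyperbolic group $\Gamma$ and let $\h{\K}$ be a finite quantum group. Then $\h{\G} = \Gamma\ast_{H}(H\times\h{\K})$ is hyperbolic, hence weakly amenable.
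\end{prop}

\begin{proof}
Let $I = \Gamma/H$ and $A = \Z/4\Z$. The group $G = \Gamma\ast_{H}(H\times A)$ is hyperbolic, since by \cite{KM} this holds for any amalgam of two hyperbolic groups over a subgroup which is quasiconvex in both and almost malnormal in one. We have $\h{\G} = (\ast_{I}\h{\K})\rtimes\Gamma$ and $G = (\ast_{I}A)\rtimes\Gamma$. Both the irreducible representations of $\G$ and the elements of $G$ can be written $wx$, with $w$ a reduced word and $x\in\Gamma$. Call \emph{shape} of $wx$ the sequence $(i_{1}, \dots, i_{k})$ of the indices of the letters of $w$, together with $x$.

Take as generators a finite symmetric generating set of $\Gamma$ and all the letters of index $H$. In both cases, the word length of $wx$ is the minimum of $k+\sum|x_{j}|$ over the decompositions $x = x_{0}\cdots x_{k}$ with $x_{0}\cdots x_{j-1}H = i_{j}$. It is thus the same function of the shape. Suppose that the projections onto $f\subset ab$ and $g\subset bc$ have a nonzero product on $\Mor(e, abc)$. It suffices to find four elements of $G$ whose six differences have the shapes of $a, b, c, e, f, g$, for then the four point condition holds with $\theta = 0$. Moving the elements of $\Gamma$ to the right, we may assume that the six representations belong to $\ast_{I}\h{\K}$.

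On $\h{\K}$, the length equal to $1$ on all nontrivial representations satisfies the four point condition with $\delta = \theta = 0$. Indeed, a violation would force a nontrivial diagonal to bound a triangle with two trivial sides. By Proposition \ref{prop:free}, the same holds for the number of letters on $\ast_{I}\h{\K}$. Our assumption means that some tetrahedral diagram with these six labels has a nonzero value. Since the representation category is spherical, we can rotate the tetrahedron, so the four point inequality holds for each of the three pairs of opposite edges.

Twice the numbers of letters are therefore the distances between four vertices spanning a finite tree. Label the odd vertices along each of the six paths by the corresponding shape. By the fusion rules of the free product, two paths with a common endpoint carry the same labels on their common part, so the labelling is consistent. Any two adjacent edges lie on one of the paths, so the neighbours of an even vertex have distinct labels. Odd vertices have degree at most $4$. The labelled tree thus embeds into the Bass-Serre tree of $\ast_{I}A$, whose even vertices are the group elements and whose odd vertices are the cosets of the factors. This provides the four elements.
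\end{proof}

We close with two questions which we have not settled. The first is whether the four point condition is independent of the generating representation, as it is for groups. Theorem \ref{thm:main} only needs it for one of them. The second is whether weak amenability already follows from hyperbolicity of the fusion graph, whose vertices are the irreducible representations. This would need a different argument: the dual of $SU(2)$ is amenable and its fusion graph is a half-line, but it violates Lemma \ref{lem:volume} and so is not hyperbolic in our sense.

\end{document}
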